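\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathsf D}
\newcommand{\n}{\mathbf n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Frequency-independent bounds for acoustic transmission problems and their integral equations on convex polyhedra}
\author{Claude}
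\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-harmonic scattering by a homogeneous penetrable convex polygon or polyhedron, with any density ratio and any refractive index $m\neq1$. We prove that the solution obeys the same frequency-independent estimate as in free space, provided that no ray is trapped by total internal reflection. This hypothesis holds for every $m<1$. It also holds on an interval of indices $m>1$, where the estimate is known to fail for smooth strictly convex scatterers. For a rectangular box in $\R^d$ the estimate holds below $m=\sqrt{d/(d-1)}$ and fails above it. As a consequence we obtain frequency-independent bounds for the admittance operator of the transmission problem and for the inverses of several boundary integral formulations.
\end{abstract}

\section{Introduction}

Boundary integral equations reduce scattering by a homogeneous penetrable body to a problem on its surface. At high frequency, their analysis depends on how fast the inverses of the boundary operators grow with the wavenumber. Boubendir, Dom\'{\i}nguez, Levadoux and Turc~\cite{BDLT} organized the design of such equations around the admittance operator $\mathcal R$, which sends the jumps prescribed on the interface to the Cauchy data of the solution. Their Generalized Combined Source Integral Equations (GCSIE) come from approximations of $\mathcal R$ and are of the second kind on smooth interfaces. Dom\'{\i}nguez, Lyon and Turc~\cite{DLT} extended the well-posedness theory to Lipschitz curves and tested the equations at high frequency on domains with corners. These results hold one frequency at a time. They leave open whether $\mathcal R$ itself remains bounded as the frequency grows.

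The size of $\mathcal R$ is governed by the resolvent of the transmission problem. Let $m$ be the ratio of the interior to the exterior wavenumber and let $\nu$ be the density ratio in the flux condition. Call the problem \emph{uniformly stable} if its resolvent satisfies the free-space estimate. Cardoso, Popov and Vodev~\cite{CPV} proved uniform stability for $C^\infty$ strictly convex scatterers with $m<1$. Moiola and Spence~\cite{MS} proved it for star-shaped Lipschitz scatterers when $\nu m^2\le1\le\nu$. This condition forces $m\le1$ and excludes every body that is denser than its surroundings. For $m>1$, Popov and Vodev~\cite{PV} showed that on smooth strictly convex scatterers the resolvent grows faster than any power along a sequence of frequencies. Polynomial bounds then hold only outside a small set of frequencies~\cite{LSW}. Hiptmair, Moiola and Spence~\cite{HMS} showed that the classical integral equations also inherit the growth of the problem in which the two media are exchanged. For impenetrable nontrapping polygons the free-space estimate is due to Baskin and Wunsch~\cite{BW}. Their proof uses the known structure of waves on a cone, which is not available for a penetrable wedge or vertex. In optics, long-lived modes of dielectric polygons are explained by totally reflected billiard orbits~\cite{Wiersig}, but we know of no proof of uniform stability for any scatterer with $m>1$.

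We show that a convex polygon or polyhedron is uniformly stable, for every $\nu>0$ and $m\ne1$, if no ray is trapped by total internal reflection (Theorem~\ref{main}). Conversely, uniform stability fails if there are arbitrarily long totally reflected billiard trajectories (Theorem~\ref{converse}). The two conditions differ in their treatment of rays that come close to an edge, a vertex or the critical angle, and we do not prove that they are equivalent in general. They give three explicit results. Every convex polyhedron is uniformly stable for all $m<1$, whatever its density. Every convex polyhedron is also uniformly stable on an interval $1<m<m_*$. Finally, the exact threshold is $\sqrt{d/(d-1)}$ for a box and $1/\cos(\pi/N)$ for a regular polygon with an even number $N$ of sides. Whenever the problem is uniformly stable, $\mathcal R$ is bounded independently of the frequency.

The proof does not compute any diffracted wave. It has four steps. (1) Multipliers adapted to vertices, edges and faces bound the field near the interface by the total energy. (2) If uniform stability fails, there is a sequence of solutions whose far fields tend to zero. By analytic continuation, these solutions vanish near each face, edge and vertex at all tangential frequencies that can radiate. (3) Consequently, certain Fourier multipliers map them to approximate solutions, which yields conservation laws that remain valid at edges and vertices. (4) An escape function gives a contradiction. The multipliers in (1) follow Morawetz~\cite{ML} and Yafaev's radiation estimates for $N$-body scattering~\cite{Yafaev}. Step (2) is a quantitative relative of the Rellich theorem for conical domains in~\cite{BFHT}. The argument by contradiction with semiclassical measures is that of Burq~\cite{Burq}, and the behaviour of these measures at smooth interfaces was studied by Miller~\cite{Miller}.

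Section~\ref{setup} formulates the problem and the ray condition. Sections~\ref{local}, \ref{leaky} and~\ref{conserv} carry out steps (1)--(3). Section~\ref{stab} proves the main theorem and its converse, and Section~\ref{bie} derives the bounds for integral equations.

\section{Acoustic transmission by a convex polyhedron}\label{setup}

\subsection{The transmission problem and its admittance operator}

Let $D_2\subset\R^d$, $d=2,3$, be a bounded open convex polygon or polyhedron with boundary $\Gamma$ and exterior $D_1$. The normal $\n$ points into $D_1$, and $\gamma_D^j,\gamma_N^j$ denote traces from $D_j$. Fix $\nu>0$ and $m>0$ with $m\neq1$. The wavenumbers are $k_1=k$ and $k_2=mk$, where $k\ge k_0>0$. Let $a$ and $q$ take the values $a_1=q_1=1$ on $D_1$ and $a_2=\nu$, $q_2=m$ on $D_2$. For compactly supported $f\in L^2(\R^d)$ and $h\in L^2(\Gamma)$, the equation
\begin{equation}\label{pde}
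\dv(a\nabla u)+k^2aq^2u=af+h\,\delta_\Gamma
\end{equation}
has a unique outgoing solution $u\in H^1_{\rm loc}(\R^d)$; see~\cite{MS}. It satisfies $(\Delta+k_j^2)u=f$ in $D_j$ and $\gamma_N^1u-\nu\gamma_N^2u=h$.

Fix $R$ with $\overline{D_2}\subset B_{R/2}$, and let $Q(k)$ be the best constant in
\[
k\|u\|_{L^2(B_R)}\le Q(k)\|f\|_{L^2},\qquad h=0,\quad \supp f\subset B_R .
\]
The function $Q$ is locally bounded. The problem is \emph{uniformly stable} if $\sup_{k\ge k_0}Q(k)<\infty$. By Caccioppoli's inequality and the free resolvent estimate, $\|\nabla u\|+k\|u\|$ on any fixed ball is bounded by a multiple of $k\|u\|_{L^2(B_R)}+\|f\|+\|h\|$.

Given $\mathbf g=(g_D,g_N)$, let $u^j$ solve $(\Delta+k_j^2)u^j=0$ in $D_j$, with $u^1$ outgoing and
\begin{equation}\label{jumps}
\gamma_D^1u^1-\gamma_D^2u^2=g_D,\qquad \gamma_N^1u^1-\nu\gamma_N^2u^2=g_N .
\end{equation}
The admittance operator $\mathcal R$ maps $\mathbf g$ to the Cauchy data of $u^1$ and $u^2$. We measure such pairs in $\mathcal H=H^1(\Gamma)\times L^2(\Gamma)$, with
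$\|\mathbf g\|_k^2=\|\nabla_\Gamma g_D\|^2+k^2\|g_D\|^2+\|g_N\|^2$.

We use two known facts. First, both traces of $\nabla u$ lie in $L^2(\Gamma)$. For $k=1$ and concentric balls $B\Subset B'$,
\begin{equation}\label{efv}
\|\nabla u\|_{L^2(\Gamma\cap B)}\le C\big(\|u\|_{H^1(B')}+\|f\|_{L^2(B')}+\|h\|_{L^2(\Gamma\cap B')}\big).
\end{equation}
This is the $L^2$ solvability of the Laplace transmission problem on Lipschitz interfaces~\cite{EFV,EM}, applied to a cut-off of $u$. Second, this regularity justifies the Rellich--Morawetz identity~\cite{MS}. If $(\Delta+q^2)u=f$ in a Lipschitz domain $\Omega$ with outward normal $n$, $q$ is constant and $\psi\in C_c^\infty(\R^d)$ is real, then
\begin{align}\label{rellich}
&\int_\Omega 2\,\nabla^2\psi(\nabla u,\nabla\bar u)-\tfrac12\Delta^2\psi\,|u|^2+\Re\,\bar f\,(2\nabla\psi\cdot\nabla u+u\Delta\psi)\\
&=\int_{\partial\Omega}\partial_n\psi\,\big(|\partial_nu|^2+q^2|u|^2-|\nabla_Tu|^2\big)+\Re\,(2\nabla_T\psi\cdot\nabla_Tu+u\Delta\psi)\,\partial_n\bar u-\tfrac12\partial_n\Delta\psi\,|u|^2.\nonumber
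\end{align}

\subsection{Totally reflected rays}

Faces $F$ and edges $E$ are taken to be closed. When $d=2$, the faces are the sides and there are no edges. The \emph{skeleton} $\cS$ is the union of the edges and vertices. For a face, edge or vertex $G$, let $V_G$ be the linear space parallel to $G$ and let $\xi_G$ be the projection of $\xi\in\R^d$ onto $V_G$. Write $\xi^F$ for the mirror image of $\xi$ in $V_F$. In units of $k$, wave vectors have length $m$ inside and $1$ outside. Thus $|\xi_G|\ge1$ means that no wave with this tangential component can carry energy away from $G$ into $D_1$. For $\delta>0$ put
\[
X_\delta=\{\dist(x,D_2)<\delta,\ ||\xi|-m|<\delta\}\cup\{\dist(x,\Gamma)<\delta,\ ||\xi|-1|<\delta\}.
\]

\begin{definition}\label{rays}
A \emph{$\delta$-ray} is a path $(x(t),\xi(t))$ in $X_\delta$, defined on a compact interval, with $x$ continuous, $\dot x=\xi$, and $\xi$ constant except for finitely many jumps. Jumps may occur at the endpoints or at equal times, and each is of one of two kinds:
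\begin{enumerate}
\item[(R1)] $\xi\mapsto\xi^F$, if $\dist(x,F)<\delta$, $||\xi|-m|<\delta$, $\xi\cdot\n>0$ and $|\xi_F|>1-\delta$;
\item[(R2)] any jump that preserves $\xi_G$, if $G$ is a face or edge, $\dist(x,G)<\delta$, $\dist(x,\cS)<\delta$ and $|\xi_G|>1-\delta$.
\end{enumerate}
The pair $(D_2,m)$ is \emph{nontrapping} if, for some $\delta>0$, the durations of all $\delta$-rays are bounded.
\end{definition}

Rule (R1) is total internal reflection. Rule (R2) concerns only rays near the skeleton. It allows total reflections in the adjacent faces in any order, and diffraction into Keller's cone~\cite{Keller} when the edge cannot radiate. No other diffraction is counted.

\begin{lemma}\label{examples}
The pair $(D_2,m)$ is nontrapping in each of the following cases:
\begin{enumerate}
\item[(i)] $D_2$ is arbitrary and $m<m_*$, where $m_*=m_*(D_2)>1$;
\item[(ii)] $D_2$ is a rectangular box and $m^2<d/(d-1)$;
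\item[(iii)] $D_2$ is a regular $N$-gon, $N$ is even, and $m\cos(\pi/N)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find, for each $\delta$-ray, a unit vector $e$ with $\xi\cdot e\ge c>0$ throughout, where $c$ is independent of the ray. Every jump preserves some $\xi_G$ with $|\xi_G|>1-\delta$. Before and after the jump,
\[
|\xi-\xi_G|^2\le\eta^2:=(\max(m,1)+\delta)^2-(1-\delta)^2 .
\]
If there are no jumps, take $e$ parallel to $\xi$. If all jumps occur at parallel faces, take $e$ parallel to $\xi_F$. This proves (iii): for small $\delta$, a jump requires $\xi$ to make an angle less than $\pi/N$ with the side, and no vector does so with two nonparallel sides.

For (i), choose $m_*$ and $\delta$ so that $\eta$ is small. In the remaining case some $\xi$ on the ray lies within $\eta$ of a line $V_E$, or of two different spaces $V_F,V_{F'}$. This is impossible for $d=2$. For $d=3$ it gives $\xi\cdot e\ge1-C\eta$, where $e$ spans one of the finitely many lines $V_F\cap V_{F'}$. Every wave vector on the ray with this property is within $C\sqrt\eta$ of $e$, so it can be within $\eta$ of $V_G$ only if $e\in V_G$. The preceding and following jumps therefore preserve $\xi\cdot e$, and by induction all jumps do.

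For (ii) we may assume $m>1$. A jump changes only coordinates with $|\xi_j|\le\eta$ before and after it. Hence a coordinate with $|\xi_j|>\eta$ is constant along the ray. If there is no such coordinate, then $|\xi_G|^2\le(d-1)\eta^2<(1-\delta)^2$ for small $\delta$, and there are no jumps.
\end{proof}

\section{Estimates near vertices, edges and faces}\label{local}

In Sections~\ref{local}--\ref{conserv} we dilate space by the factor $k$ and keep the names of all sets and functions. The polyhedron then has size $k$, and the operator is $P=\dv a\nabla+aq^2$. Implied constants are independent of $k$, and $c$ denotes small constants that depend on the shape. We write $T_G(\rho)=\{\dist(x,G)<\rho\}$, $r=\dist(x,\cS)$ and $\jp x=(1+|x|^2)^{1/2}$. We fix a smooth even cut-off $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. The proofs are written for $d=3$. For $d=2$, omit Lemma~\ref{vertex} and treat each vertex in this section as an edge without the variable $z$, using the cut-off $\chi(r/ck)$.

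Let $u\in H^1(\R^d)$ satisfy $Pu=af+h\delta_\Gamma$ with $f\in L^2$ and $h\in L^2(\Gamma)$. Set
\[
\cB=k^{-1}\|u\|_{H^1}^2+k\|f\|^2+\|h\|^2,\qquad
\cM=\sum_{j=1}^2\int_\Gamma|u|^2+\big|\nabla (u|_{D_j})\big|^2,\qquad \cB'=\cB+\sqrt{\cB\cM}.
\]
Our aim is $\cM\lesssim\cB$. For bounded $k$ this follows from~\eqref{efv}, so we take $k$ large. If $\partial_\n\psi=\partial_\n\Delta\psi=0$ on $\Gamma$, adding~\eqref{rellich} on the two sides with weights $a_j$ gives
\begin{equation}\label{tangent}
\Big|\int a\big(4\nabla^2\psi(\nabla u,\nabla\bar u)-\Delta^2\psi\,|u|^2\big)\Big|\lesssim(\|\nabla\psi\|_\infty+\|\Delta\psi\|_\infty)\,\cB'.
\end{equation}

\begin{lemma}\label{vertex}
Let the origin be a vertex and let $\nabla_\angle$ be the part of the gradient orthogonal to $x$. Then
\[
\int_{|x|<ck}\jp x^{-1}|\nabla_\angle u|^2+\jp x^{-3}(|\nabla u|^2+|u|^2)\lesssim\cB'.
\]
\end{lemma}

\begin{proof}
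Apply~\eqref{tangent} to the radial function $\psi=\jp x\chi(|x|/ck)$. The region $|x|\ge ck$ contributes $O(\cB)$. The Hessian of $\jp x$ has radial eigenvalue $\jp x^{-3}$ and angular eigenvalue $\jp x^{-1}$, and $\Delta^2\jp x=-15\jp x^{-7}<0$. This bounds the gradient terms. For the last term, test the equation with $\jp x^{-3}\chi(|x|/ck)^2\bar u$ and use the Cauchy--Schwarz inequality.
\end{proof}

Near an edge $E$ use cylindrical coordinates $(r,\theta,z)$ with $E=\{r=0,\ 0\le z\le l\}$. Let $\nabla_\perp$ be the gradient orthogonal to $E$, and put $\Omega_E=\{r<c\min(z,l-z)\}$. Outside the sets $\Omega_E$, the distance $r$ is at least a constant times the smaller of $k$ and the distance to the vertices. Let $\cW$ be the sum of the integrals in Lemma~\ref{vertex} over all vertices and of
\[
\int_{\R^d}\jp r^{-3}(|u|^2+|\nabla u|^2)+\sum_E\int_{\Omega_E}\jp r^{-1}|r^{-1}\partial_\theta u|^2 .
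\]

\begin{lemma}\label{edge}
For every $\epsilon>0$ we have $\cW\le C_\epsilon\cB+\epsilon\cM$.
\end{lemma}

\begin{proof}
All interior and exterior dihedral angles are less than $2\pi$. By Wirtinger's inequality there is $\epsilon_0>0$ such that, on each of the corresponding arcs $I$,
\begin{equation}\label{wirt}
\int_I4|v'|^2-(1+\epsilon_0)|v|^2\ge\epsilon_0\int_I(|v'|^2+|v|^2)-C\sum_{\partial I}|v|^2 .
\end{equation}
Take a smooth $p:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and vanishes near $+\infty$. Define $\Psi$ by $\Psi'(r)=\exp(-\int_{\log r}^\infty p)$ and $\Psi(r)=r$ for large $r$. Then $\Psi$ is convex, and it is quadratic for $r\le1$. In the plane, with $p$ evaluated at $\log r$,
\[
\Delta^2\Psi=\big[(1+p)(1-p)^2+O(|p'|+|p''|)\big]\,r^{-3}\Psi'\le(1+\epsilon_0)\,r^{-3}\Psi'
\]
provided that $p$ varies slowly enough.

For $\rho\ge1$ apply~\eqref{tangent} to
\[
\psi=\rho\,\Psi(r/\rho)\,\chi\Big(\frac r{cz}\Big)\chi\Big(\frac r{c(l-z)}\Big)\zeta(z).
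\]
Here $\zeta$ vanishes unless $\min(z,l-z)>C\rho$, and $\zeta=1$ if $\min(z,l-z)>2C\rho$. We choose $C$ so large that $\rho\Psi(r/\rho)=r$ on $\supp\psi\setminus\Omega_E$. Since $\psi$ is independent of $\theta$, it is admissible in~\eqref{tangent}.

The part of $\supp\psi\cup\Omega_E$ where $\zeta\ne1$ is at distance $O(\rho)$ from the vertices and contributes at most $C_\rho\cB'$ by Lemma~\ref{vertex}. In the rest of $\supp\psi\setminus\Omega_E$, either $r\gtrsim k$, or $\psi$ is homogeneous of degree one about a vertex. In the latter case its Hessian annihilates the radial direction, and Lemma~\ref{vertex} applies again. In $\Omega_E$ we use~\eqref{wirt} on circles of radius $r>\rho$. The result is
\begin{equation}\label{edgeest}
\frac1\rho\int_{\Omega_E\cap\{r<\rho\}}|\nabla_\perp u|^2+\int_{\Omega_E\cap\{r>\rho\}}\frac{|\partial_\theta u|^2+|u|^2}{r^3}\le C_\rho\cB'+C\int_{\Gamma\cap\{r>\rho\}}\frac{|u|^2}{r^2},
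\end{equation}
with $C$ independent of $\rho$.

Fix $\rho_1\ge1$. On balls $B\Subset B'$ of fixed radii centred on the edge of an infinite wedge,
\[
\|u\|_{H^1(B)}\le C_\epsilon\big(\|\nabla_\perp u\|_{L^2(B')}+\|f\|_{L^2(B')}+\|h\|_{L^2(\Gamma\cap B')}\big)+\epsilon\|u\|_{L^2(B')}.
\]
Otherwise, Caccioppoli's inequality and compactness would give a nonzero homogeneous solution depending only on $z$. It would satisfy both $u''+u=0$ and $u''+m^2u=0$, which is impossible since $m\neq1$. (For $d=2$ it would be constant, which is also impossible.)

Sum this inequality along the edges, using Lemma~\ref{vertex} near their ends. By Poincar\'e's inequality on cross-sections, the sum of the terms $\|u\|^2_{L^2(B')}$ is controlled by $\cM$ and the integral of $|\nabla_\perp u|^2$ over a fixed tube. By~\eqref{edgeest} with $\rho$ large, that integral is at most $C_\rho\cB'+C\cM/\rho$. Hence, for all $\rho_1$ and $\epsilon$,
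\[
\|u\|^2_{H^1(\{r<\rho_1\})}\le C_{\rho_1,\epsilon}\cB+\epsilon\cM .
\]
The trace theorem gives the same bound for $\int_{\Gamma\cap\{r<\rho_1\}}|u|^2$. Taking $\rho_1$ large, we see that the right-hand side of~\eqref{edgeest} with $\rho=1$ is at most $C_\epsilon\cB+\epsilon\cM$. Together with Lemma~\ref{vertex}, this bounds every term of $\cW$ except $\int\jp r^{-3}|\nabla u|^2$. That term follows by testing the equation with $\jp r^{-3}\bar u$.
\end{proof}

\begin{theorem}\label{trace}
For every $m\ne1$ and $\nu>0$,
\[
\cM\lesssim\cB,\qquad \|u\|_{H^1(T_\Gamma(\rho))}\lesssim\rho^4\cB^{1/2}\quad(\rho\ge1).
\]
\end{theorem}

\begin{proof}
Put $\cE=\cW+\cB'$. By~\eqref{efv}, the part of $\cM$ within a fixed distance of $\cS$ is $O(\cE)$. Fix a face $F$ and write $x=(y,t)$, with $F\subset\{t=0\}$ and $t$ increasing along $\n$. Let $\ell_i(y)$ be the distances to the lines that bound $F$. Define
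\[
\chi_F=\prod_i\chi\big(t/(c\ell_i)\big)\,\big(1-\chi(\ell_i)\big)\quad\text{for }y\in F,
\]
and $\chi_F=0$ otherwise. The interface is flat on $\supp\chi_F$, and $\partial_t\chi_F=0$ at $t=0$. Thus $w=\chi_Fu$ solves a flat transmission problem with source $f_F=\chi_Ff+[\Delta,\chi_F]u$. Since $\jp r\lesssim\jp t$ on $\supp\nabla\chi_F$, we have $\|\jp t^{-3/2}f_F\|^2\lesssim\cE$.

Let $g=w|_{t=0}$ and let $h_j$ be the trace of $\partial_tw$ from $D_j$, so that $h_1-\nu h_2=\chi_Fh$. Hats denote Fourier transforms in $y$. Where $|\xi|\ge q_j+\delta$, the ordinary differential equation in $t$ gives
\begin{equation}\label{ell}
\big\|\hat h_j-(-1)^j(|\xi|^2-q_j^2)^{1/2}\hat g\big\|_{L^2(|\xi|\ge q_j+\delta)}\le C_\delta\cE^{1/2}.
\end{equation}

Next apply~\eqref{rellich} on one side, with $\psi=t\chi_F^2$. We have $|\Delta^2\psi|\lesssim\jp r^{-3}$. Outside a fixed neighbourhood of $\cS$, the Hessian of $\psi$ has the following structure. In $\Omega_E$, the function $\psi$ is independent of $z$ and homogeneous of degree one in the transversal variables, so its Hessian acts only in the $\theta$ direction and has size $O(1/r)$. Elsewhere, either $\psi$ is homogeneous of degree one about a vertex or $r\gtrsim k$. All volume terms are therefore $O(\cE)$. On $t=0$ we have $\nabla_T\psi=0$, $\Delta\psi=0$ and $\partial_t\psi=\chi_F^2$, while $\partial_t\Delta\psi$ and $\nabla\chi_F$ are supported in $r\lesssim1$. It follows that
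\begin{equation}\label{pressure}
\Big|\int|\hat h_j|^2+(q_j^2-|\xi|^2)|\hat g|^2\,d\xi\Big|\lesssim\cE .
\end{equation}

Let $q_+>q_-$ be the two values of $q$, and use~\eqref{pressure} on the side of $q_+$. By~\eqref{ell}, the range $|\xi|\ge q_++\delta$ contributes at most $C_\delta\sqrt{\cE\cM}$. Hence
\[
\int_{|\xi|\le q_++\delta}|\hat h_+|^2+\max(q_+^2-|\xi|^2,0)\,|\hat g|^2\le C\delta\cM+C_\delta(\cE+\sqrt{\cE\cM}).
\]
This controls both $\hat h_j$ on $|\xi|\le q_++\delta$, and $\hat g$ on $|\xi|\le(q_++q_-)/2$. Between these two radii, \eqref{ell} on the side of $q_-$ controls $\hat g$ by $\hat h_-$, with a constant independent of $\delta$. For $|\xi|\ge q_++\delta$, the two relations~\eqref{ell} and the flux condition control $\jp\xi\hat g$ and $\hat h_j$. Summing over the faces gives $\cM\le C\delta\cM+C_\delta(\cE+\sqrt{\cE\cM})$. So $\cM\lesssim\cE$, and Lemma~\ref{edge} yields $\cM+\cW\lesssim\cB$.

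For the second estimate we solve the equation in $t$ on each half-line. If $|\xi|^2-q_j^2\le t^{-2}$, we use the Cauchy data. Otherwise we use the Dirichlet Green function, whose value at $(t,t')$ is at most $|t|e^{-|t-t'|/|t|}$ in modulus. In both cases
\[
|\hat w(\xi,t)|\lesssim\jp t^3\big(|\hat g|+|\hat h_j|+\|\jp\cdot^{-3/2}\hat f_F(\xi,\cdot)\|_{L^2(\R)}\big).
\]
Thus $\int\jp t^{-8}|w|^2\lesssim\cB$. If a point $x$ has a nearest boundary point on $F$ and $\chi_F(x)\neq1$, then $\jp r\lesssim\jp{\dist(x,\Gamma)}$, so such points are covered by $\cW$. Therefore $\int\jp{\dist(x,\Gamma)}^{-8}|u|^2\lesssim\cB$. Caccioppoli's inequality finishes the proof.
\end{proof}

\section{Vanishing of the radiating frequencies}\label{leaky}

In this section and the next we suppose that uniform stability fails. In dilated variables there is then a sequence $k\to\infty$ of outgoing solutions with $h=0$ and
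\begin{equation}\label{seq}
k^{-1}\|u\|^2_{L^2(B_{Rk})}=1,\qquad k\|f\|^2\to0 .
\end{equation}
By density we may take $f\in C_c^\infty(B_{Rk}\setminus\Gamma)$. All limits are along this sequence. Let $U=\chi(|x|/2Rk)u$. Then $PU=a\tilde f$, where $\tilde f=f$ on $B_{2Rk}$ and $\|\tilde f\|\lesssim k^{-1/2}$. Theorem~\ref{trace} gives
\begin{equation}\label{collar}
\cM\lesssim1,\qquad\|U\|_{H^1(T_\Gamma(\rho))}\lesssim\rho^4\quad(\rho\ge1).
\end{equation}

Write $\D=-i\nabla$, and let $\D_G$ be its component along $V_G$. An \emph{average along} a subspace $V$ is a convolution with a fixed complex measure on $V$ that has finite moments of all orders. An example is $b(\D_G)$ with $b\in C_c^\infty(V_G)$. Minkowski's inequality and~\eqref{collar} give two properties.
\begin{enumerate}
\item[(A1)] Averages of $U$ satisfy the second bound in~\eqref{collar}. If one of them tends to zero in $H^1(T_G(\rho))$ for every $\rho$, so does every further average of it.
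\item[(A2)] Let $\cO\subset T_\Gamma(CL)$ be open. Suppose that on its $cL$-neighbourhood $a$ and $q$ agree with functions that are invariant along $V$. If $v$ is an average of $U$ along $V$, then $\|Pv\|_{H^{-1}(\cO)}\le C\|\tilde f\|+C_NL^{-N}$ for every $N$.
\end{enumerate}
Property (A1) follows by dominated convergence. For (A2), note that translates of $U$ along $V$ by less than $cL$ solve the equation on $\cO$ with translated source, and the measure gives mass $O(L^{-N})$, even with polynomial weights, to the other translates.

\begin{lemma}\label{leak}
Let $G$ be a face, edge or vertex and let $\kappa\in C_c^\infty(\{\beta\in V_G:|\beta|<1\})$. For a vertex, $\kappa(\D_G)$ means the identity. Then $\kappa(\D_G)U\to0$ in $H^1(T_G(\rho))$ for every $\rho$.
\end{lemma}

\begin{proof}
\emph{Step 1: the far field.} Let $R_0$ be the outgoing inverse of $\Delta+1$. Then
\[
u1_{D_1}=R_0\sigma+R_0(f1_{D_1}),\qquad \langle\sigma,\varphi\rangle=\int_\Gamma\varphi\,\gamma_N^1u-u\,\partial_\n\varphi .
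\]
By~\eqref{collar}, $\|\sigma\|_{H^{-2}}\lesssim1$. The squared norm of the far field of $u$ is a multiple of $\Im\int af\bar u$, which tends to zero. The Fourier transform of $f1_{D_1}$ has norm $O(k^{1/2}\|f\|)$ on the unit sphere $S$. Hence
\begin{equation}\label{far}
\|\hat\sigma\|_{L^2(S)}\to0 .
\end{equation}

Put the origin on $G$ and write $x=y+x_\perp$ with $y\in V_G$. After a Fourier transform in $y$, the operator $R_0$ becomes convolution with the outgoing fundamental solution in $V_G^\perp$ with wavenumber $\lambda=(1-|\beta|^2)^{1/2}$. For $\beta\in\supp\kappa$, this kernel has $L^2$ norm $O(k^{1/2})$ on balls of radius $O(k)$. Therefore $\kappa(\D_G)R_0(f1_{D_1})\to0$ in $L^2(V_G)$, uniformly for $|x_\perp|\lesssim k$.

Let $\omega\in V_G^\perp$ be a unit vector with $\omega\cdot x\le0$ on $D_2$. For $\omega\cdot x_\perp>0$, the partial Fourier transform of $R_0\sigma$ is a constant multiple of the plane-wave expansion
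\begin{equation}\label{weyl}
\int_{V_G^\perp\cap\,\omega^\perp}\hat\sigma(\beta+\eta+\gamma\omega)\,e^{i(\eta+\gamma\omega)\cdot x_\perp}\,\frac{d\eta}\gamma,\qquad\gamma=(\lambda^2-|\eta|^2)^{1/2}\in[0,\infty)\cup i(0,\infty).
\end{equation}
For a face there is no integration, and~\eqref{far} shows that
\begin{equation}\label{plane}
\kappa(\D_G)u(\cdot,x_\perp)\to0\ \text{ in }L^2(V_G),\quad\text{uniformly for }0<\omega\cdot x_\perp\lesssim k .
\end{equation}
The same proof gives~\eqref{plane} with any supporting plane in place of $G$.

\emph{Step 2: edges and vertices.} The tangent cone of $\overline{D_2}$ along $G$ is $V_G+\mathcal K$, where $\mathcal K\subset V_G^\perp$ is a closed pointed convex cone. Take $\omega$ with $\omega\cdot x_\perp<0$ on $\mathcal K\setminus\{0\}$. For unit vectors $e\in V_G^\perp\cap\omega^\perp$ set
\[
\zeta=\beta+\lambda(\cos\vartheta\,e+\sin\vartheta\,\omega),\qquad A(\vartheta)=\hat\sigma(\zeta).
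\]
We regard $A$ as an entire function of $\vartheta=\alpha+is$ with values in the $L^2$ space of functions of $(\beta,e)$, $\beta\in\supp\kappa$. Since $\Im\zeta=\lambda\sinh s\,(\cos\alpha\,\omega-\sin\alpha\,e)$, there is $\alpha_0>0$ such that
\[
|e^{-i\zeta\cdot x}|\le e^{-c\sinh s\,|x_\perp|}\qquad(x_\perp\in\mathcal K,\ |\alpha|\le\alpha_0,\ s>0).
\]
Cut this exponential off to the $e^{-s}$-neighbourhood of $\mathcal K$ and pair it with the partial Fourier transform of $\sigma$. The $H^{-2}$ bound and Plancherel's theorem in $\beta$ give
\begin{equation}\label{Abound}
\|A(\alpha+is)\|\le Ce^{2s}(1+s^{-3/2}).
\end{equation}

By~\eqref{far}, $A\to0$ in $L^2(-\alpha_0,\alpha_0)$. On a rectangle $|\alpha|\le\alpha_0$, $0\le s\le s_0$, the function $(\vartheta^2-\alpha_0^2)^2A(\vartheta)$ is uniformly bounded on the three upper sides. The logarithm of its norm is subharmonic. Integrating against harmonic measure and applying Jensen's inequality on the bottom side, we find that $\|A(is)\|\to0$ for every $s>0$.

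Now differentiate~\eqref{weyl} twice in the direction $\omega$. The part $|\eta|<\lambda$ is controlled by~\eqref{far}. In the remaining part put $\eta=\lambda\cosh s\,e$. After multiplication by $\kappa$, its norm in $L^2(d\beta)$ is at most
\[
C\int_0^\infty\sinh^2s\,\cosh s\;e^{-c\sinh s\;\omega\cdot x_\perp}\|A(is)\|\,ds .
\]
This tends to zero by~\eqref{Abound} and dominated convergence. The admissible $\omega$ form an open set, so $\Delta_\perp$ is a linear combination of finitely many $\partial_{\omega_i}^2$ with $\omega_i$ close to $\omega$. Since $\Delta_\perp$ acts on~\eqref{weyl} as $-\lambda^2$, we conclude that
\begin{equation}\label{tube}
\kappa(\D_G)u\to0\quad\text{in }L^2(V_G+K),
\end{equation}
where $K\subset V_G^\perp$ is a small ball centred at $\omega$. By~\eqref{plane} this also holds for faces. Near $G$, replacing $u$ by $U$ in~\eqref{tube} makes an error $O(k^{-N})$.

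\emph{Step 3: continuation across the interface.} Let $P_G$ be the transmission operator of the tangent cone along $G$. For $\rho\ge4$ and balls centred on $G$,
\begin{equation}\label{uc}
\|v\|_{H^1(B_\rho)}\le C_{\rho,\epsilon}\big(\|v\|_{L^2(B_\rho\cap(V_G+K))}+\|P_Gv\|_{H^{-1}(B_{2\rho})}\big)+\epsilon\|v\|_{H^1(B_{2\rho})}.
\end{equation}
This follows by compactness, as in Lemma~\ref{edge}. Indeed, a homogeneous solution that vanishes on an open set outside the cone vanishes in the whole exterior part of the ball by analyticity. It then has zero Cauchy data on a face, so it vanishes inside as well.

For a vertex, \eqref{collar}, \eqref{tube} and~\eqref{uc} prove the lemma. We continue by induction on the dimension of $G$, with $v=\kappa(\D_G)U$. If $G'$ is an edge or vertex in $\partial G$, then $\kappa(\D_G)=\kappa(\D_G)\kappa'(\D_{G'})$ for an admissible $\kappa'$, because $|\xi_{G'}|\le|\xi_G|$. So (A1) gives $v\to0$ in $H^1(T_{\partial G}(L))$ for every $L$. For $L\gg\rho$, cover the rest of $T_G(\rho/2)$ by balls $B_\rho$ centred on $G$ with bounded overlap, and sum~\eqref{uc}. By (A2) and~\eqref{tube},
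\[
\limsup\|v\|_{H^1(T_G(\rho/2))}\le C_{\rho,\epsilon}L^{-1}+C_\rho\epsilon .
\]
Let $L\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Conservation laws for the limiting measure}\label{conserv}

Let $U_j$ be $U$ multiplied by a smooth cut-off with bounded derivatives, supported in $D_j$ and equal to one at distance at least $1$ from $\Gamma$. By~\eqref{collar}, $U_j-1_{D_j}U$ and $(\Delta+q_j^2)U_j$ are $O(1)$ in $L^2$. Write $\phi_k(x)=\phi(x/k)$. Along a subsequence there are semiclassical measures~\cite{Zworski} $\mu_j\ge0$ with
\[
k^{-1}\big(\phi_k\,b(\D)U_j,U_j\big)\to\int\phi(x)b(\xi)\,d\mu_j\qquad(\phi,b\in C_c^\infty(\R^d)).
\]
The measures $\mu_j$, and all hypotheses on $\supp\phi$, refer to the undilated polyhedron. The part of $U_j$ with frequencies away from $|\xi|=q_j$ is $O(1)$ in $H^2$. Hence $\mu_j$ is supported on that sphere, no mass is lost at high frequencies, and $\mu=\mu_1+\nu\mu_2$ is nonzero by~\eqref{seq}.

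If $x\notin\overline{D_2}$ and $|\xi|=1$, there is a supporting plane that strictly separates $x$ from $D_2$ and is not parallel to $\xi$. By~\eqref{plane}, $\mu_1$ vanishes near $(x,\xi)$. Thus
\begin{equation}\label{support}
\supp\mu\subset\big(\overline{D_2}\times\{|\xi|=m\}\big)\cup\big(\Gamma\times\{|\xi|=1\}\big).
\end{equation}
In the next two lemmas, $\phi\in C_c^\infty(B_{3R/2})$ and $b\in C_c^\infty(\R^d)$ are real.

\begin{lemma}\label{flat}
Let $\phi\ge0$ and $\supp\phi\cap\cS=\emptyset$. Suppose that, for every face $F$ meeting $\supp\phi$, we have $b(\xi^F)\ge b(\xi)$ whenever $|\xi|=m$, $\xi\cdot\n>0$ and $|\xi_F|\ge1$. Then $\int b\,\xi\cdot\nabla\phi\,d\mu\le0$.
\end{lemma}

\begin{proof}
Off $\Gamma$ the measure is invariant under the free flow, since $k\|f\|^2\to0$. By a partition of unity we may therefore assume that $\supp\phi$ is a small set meeting one face $F$. Use coordinates $(y,t)$ as before. The Cauchy data $g=U|_F$ and $h_j=\gamma_N^jU$ are bounded in $L^2$. Along a subsequence they have a matrix-valued semiclassical measure near $\supp\phi$. Let $J_j$ and $p_j$ be the resulting measures for
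\[
\Im(h_j\bar g)\qquad\text{and}\qquad|h_j|^2+(q_j^2-|\xi_F|^2)|g|^2 .
\]
Then $J_1=\nu J_2$. For real $b_0,b_1\in C_c^\infty(V_F)$, apply Green's identity in $D_j$ to $U$ and $\phi_k\big(b_0(\D_F)+b_1(\D_F)\D_t\big)U$, and use the equation to eliminate $\partial_t^2U$. The source terms are $O(\|f\|\|U\|_{H^1})$ and tend to zero. In the limit,
\begin{equation}\label{flux}
2\int(b_0+b_1\xi_t)\,\xi\cdot\nabla\phi\,d\mu_j=(-1)^j\int\phi\,(2b_0\,dJ_j+b_1\,dp_j).
\end{equation}

Taking $b_0,b_1$ supported in $|\xi_F|>q_j$ shows that $J_j=p_j=0$ there. Next take $b_0=0$, and let $b_1$ decrease to the indicator of $|\xi_F|=q_j$. The left side of~\eqref{flux} tends to zero, since $\xi_t=0$ on this part of $\supp\mu_j$. So the measure of $|h_j|^2$ vanishes on $|\xi_F|=q_j$, and hence so do $p_j$ and $J_j$. On $|\xi_F|<1$ all these measures vanish by Lemma~\ref{leak}; the equation supplies the second normal derivative needed to take traces. Altogether $J_1=J_2=p_1=0$, and $p_2$ is a nonnegative measure carried by $1\le|\xi_F|<m$.

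By Whitney's theorem on even functions, the restriction of $b$ to either sphere has the form $b_0(\xi_F)+b_1(\xi_F)\xi_t$ with smooth $b_0,b_1$. On the sphere $|\xi|=m$, the hypothesis says that $b_1\le0$ for $1\le|\xi_F|<m$. Now~\eqref{flux} gives the result.
\end{proof}

Let $\Sigma_\delta$ be the $\delta$-neighbourhood of the union of the spheres $|\xi|=1$ and $|\xi|=m$.

\begin{lemma}\label{corner}
Let $0<\delta<1$. Suppose that for every face or edge $G$ meeting $\supp\phi$ there is $b_G\in C_c^\infty(V_G)$ such that
\[
b(\xi)=b_G(\xi_G)\qquad\text{whenever }\xi\in\Sigma_\delta\text{ and }|\xi_G|>1-\delta .
\]
Then $\int b\,\xi\cdot\nabla\phi\,d\mu=0$.
\end{lemma}

\begin{proof}
We modify $b(\D)U$ near $\Gamma$ to obtain an approximate solution. Let $L$ be large. Call a quantity \emph{negligible} if its upper limit as $k\to\infty$ is $O(L^{-N})$ for every $N$.

Choose constants $0<c_2\ll c_1\ll1$. Cut off successively to the $L$-neighbourhoods of the vertices, the $c_1L$-neighbourhoods of the edges and the $c_2L$-neighbourhoods of the faces. This gives a partition of unity $1=\chi_0+\sum_G\chi_G$ with bounded gradients and the following properties:
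\begin{itemize}
\item $\supp\chi_G\subset T_G(2L)$, and on the $cL$-neighbourhood of this support $D_2$ agrees with its tangent cone along $G$;
\item $\supp\chi_0$ is at distance at least $cL$ from $\Gamma$;
\item $\supp\chi_G$ and $\supp\chi_{G'}$ meet only if one of $G,G'$ contains the other.
\end{itemize}
Put $w_0=b(\D)U$, and $w_G=b_G(\D_G)U$ for faces and edges meeting $\supp\phi$. Put $w_G=0$ for all other $G$, including the vertices. Define $w=\chi_0w_0+\sum_G\chi_Gw_G$.

We claim that on the overlap $\cO$ of any two members of the partition, restricted to a neighbourhood of $\supp\phi_k$, the corresponding functions differ by a negligible amount in $H^1$. If one member belongs to a vertex, this follows from Lemma~\ref{leak} and (A1). In the other cases, let $G$ be the set of lower dimension. Choose $\kappa$ as in Lemma~\ref{leak}, equal to one for $|\xi_G|\le1-\delta/2$. The part of the difference that contains the factor $\kappa(\D_G)$ tends to zero. Let $v$ be the remaining part.

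Suppose first that the other member is $\chi_0$, and work in one medium $D_j$. The symbol $(b-b_G)(1-\kappa)$ vanishes on $\Sigma_\delta$. Hence $v=\beta(\D)(\Delta+q_j^2)v$, where $\beta$ is a classical symbol of order $-2$ equal to $(q_j^2-|\xi|^2)^{-1}$ off $\Sigma_\delta$. Its kernel decays rapidly at infinity. By (A2), $(\Delta+q_j^2)v$ is negligible in $H^{-1}$ on a $cL$-neighbourhood of $\cO$. By (A1) it grows at most polynomially with the distance from $\Gamma$. So $v$ is negligible in $H^1(\cO)$.

Suppose next that $G$ is an edge of a face $F$. The symbol $(b_F-b_G)(1-\kappa)$ vanishes for $|\xi_F|<q_++\delta$, because every such $\xi_F$ is the projection of a point of $\Sigma_\delta$. Choose $\beta\in C_c^\infty(\{|\xi_F|<q_++\delta\})$, nonnegative and large on $|\xi_F|\le q_++\delta/2$. With the flat coefficient $a$ of $P_F$, the operator $-P_F+a\beta(\D_F)$ is coercive on $H^1(\R^d)$, and it maps $v$ to $-P_Fv$. Coercivity persists after conjugation by the weight $\varrho=(1+\epsilon\dist(x,\cO))^{-N}$, if $\epsilon=\epsilon(N)$ is small. Thus $\|\varrho v\|_{H^1}\lesssim\|\varrho P_Fv\|_{H^{-1}}$. Properties (A1) and (A2) again show that $v$ is negligible on $\cO$. This proves the claim.

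Let $\mathfrak a(v,\varphi)=\int a(\nabla v\cdot\nabla\bar\varphi-q^2v\bar\varphi)$. With sums that include the index $0$,
\[
\mathfrak a(w,\phi_kU)=\sum_G\mathfrak a(w_G,\chi_G\phi_kU)+\sum_{G\neq G'}\mathfrak a\big(\chi_{G'}(w_{G'}-w_G),\chi_G\phi_kU\big).
\]
The second sum is negligible by the claim and~\eqref{collar}. The terms of the first sum with $G\ne0$ are negligible by (A2) and~\eqref{collar}. For $G=0$, write
\[
(\Delta+q_j^2)w_0=b(\D)\tilde f+b(\D)\sigma_j\quad\text{in }D_j,
\]
where $\sigma_j=(\Delta+q_j^2)U-\tilde f$ is supported outside $D_j$. The first term contributes $O(\|f\|\|U\|)+o(1)=o(1)$, because $\tilde f-f$ is supported at distance $\gtrsim k$ from $\supp\phi_k$. By~\eqref{collar}, the second has $L^2$ norm $O(\rho^{-N})$ on the shell of points at distance between $\rho$ and $2\rho$ from $\Gamma$. Summing over dyadic $\rho\ge cL$ shows that its contribution is negligible. Hence $\mathfrak a(w,\phi_kU)$ is negligible.

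Also $\mathfrak a(\phi_kw,U)=-\int a\phi_kw\bar f\to0$. The difference of these two quantities is
\[
k^{-1}\int a\,(\nabla\phi)(x/k)\cdot(\bar U\nabla w-w\nabla\bar U).
\]
For fixed $L$, \eqref{collar} shows that $1_{D_j}w$ and $1_{D_j}\nabla w$ differ from $b(\D)U_j$ and its gradient by $O(1)$ in $L^2$. The last integral therefore converges to $2i\int b\,\xi\cdot\nabla\phi\,d\mu$. This limit is independent of $L$ and negligible, so it is zero.
\end{proof}

\section{Uniform stability of the transmission problem}\label{stab}

We now return to the undilated polyhedron.

\begin{theorem}\label{main}
Let $D_2$ be a convex polygon or polyhedron and let $m\ne1$. If $(D_2,m)$ is nontrapping, then the transmission problem is uniformly stable for every $\nu>0$. For $h=0$, $\supp f\subset B_R$ and $k\ge k_0$, the solution of~\eqref{pde} satisfies
\[
k\|u\|_{L^2(B_R)}+\|\nabla u\|_{L^2(B_R)}+\sum_{j=1}^2\|(\gamma_D^ju,\gamma_N^ju)\|_k\le C\|f\|_{L^2},
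\]
with $C$ independent of $k$.
\end{theorem}

\begin{proof}
Once $Q$ is bounded, the bound on the traces is Theorem~\ref{trace} applied to a cut-off of $u$. Suppose that $Q$ is unbounded, and let $\mu\ne0$ be the measure of Section~\ref{conserv}. Take a small $\delta$ for which all $\delta$-rays have duration at most $T$. On $X_\delta$, let $\tau(x,\xi)$ be the supremum of the durations of the $\delta$-rays that end at $(x,\xi)$. Put $\tau=0$ elsewhere.

A $\delta$-ray can be perturbed to reach any nearby endpoint: trace the perturbation backwards, reflecting it at jumps (R1) and leaving it unchanged at jumps (R2). Hence $\tau$ is lower semicontinuous. By definition $\tau$ does not decrease at an allowed jump. It is unchanged by jumps (R2), since they are reversible. Moreover $\xi\cdot\nabla_x\tau\ge1$ on $X_\delta$ in the sense of distributions.

Let $\eta_\epsilon$ be a radially nonincreasing mollifier supported in $B_\epsilon$, with $\epsilon<\delta/2$. For $y\in\R^d$ set
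\[
\phi_y=\eta_{\delta/2}(\cdot-y),\qquad b_y=\tau(y,\cdot)*\eta_\epsilon .
\]
Suppose that $\supp\phi_y$ meets $\cS$. For each face or edge $G$ that it meets, $\tau(y,\xi)$ depends only on $\xi_G$ when $\xi\in\Sigma_\delta$ and $|\xi_G|>1-\delta$. So Lemma~\ref{corner} applies to $\phi_y$ and $b_y$, with $\delta/2$ in place of $\delta$.

Suppose instead that $\supp\phi_y$ misses $\cS$, and let $F$ be a face that it meets. Near the set $|\xi|=m$, $|\xi_F|\ge1$, the function $\tau(y,\xi^F)-\tau(y,\xi)$ is odd in $\xi\cdot\n$ and nonnegative for $\xi\cdot\n>0$. Convolution with a radially nonincreasing kernel preserves this property, so Lemma~\ref{flat} applies.

Integrating over $y$, we find that $\mathfrak e(x,\xi)=\int\phi_y(x)b_y(\xi)\,dy$ satisfies
\[
\int\xi\cdot\nabla_x\mathfrak e\,d\mu\le0 .
\]
On the other hand, let $(x,\xi)$ belong to the set in~\eqref{support} and let $|\xi'-\xi|\le\epsilon$. The function $\tau(\cdot,\xi')*\eta_{\delta/2}$ has derivative at least $1$ along $\xi'$ at $x$, and its gradient is $O(T/\delta)$. Hence $\xi\cdot\nabla_x\mathfrak e\ge1-C\epsilon T/\delta\ge1/2$ on $\supp\mu$ for small $\epsilon$. This contradicts $\mu\neq0$.
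\end{proof}

The converse uses the standard construction of geometrical optics.

\begin{theorem}\label{converse}
Let $m>1$. Suppose that $D_2$ has arbitrarily long billiard trajectories with $|\xi|=m$ that avoid $\cS$ and satisfy $1<|\xi_F|<m$ at every reflection. Then $Q(k)\to\infty$ as $k\to\infty$, for every $\nu>0$.
\end{theorem}

\begin{proof}
Take such a trajectory of length $T$. The conditions on it are open. If it repeats a directed chord, its unfolding is translated along itself by one of finitely many nontrivial isometries, and this restricts its direction to a proper subspace. After a perturbation we may therefore assume that no directed chord is repeated.

Along the unfolded line consider $A(x)e^{ik\xi\cdot x}$ with $A=\theta(s/T)\alpha(x_\perp)$. Here $s$ is arc length and $\theta\in C_c^\infty(0,1)$ is fixed. The support of $\alpha$ is so small that the folded beam avoids $\cS$ and that pieces with the same direction are disjoint. Fold the beam into $D_2$. At each reflection, multiply it by the unimodular factor
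\[
\varrho=\frac{i\nu\lambda_2+\lambda_1}{i\nu\lambda_2-\lambda_1},\qquad\lambda_1=(|\xi_F|^2-1)^{1/2},\quad\lambda_2=(m^2-|\xi_F|^2)^{1/2}.
\]
Outside the face add $[(1+\varrho)A_0(y)+tA_1(y)]e^{ik\xi_F\cdot y-k\lambda_1t}$, cut off in $t$. Here $A_0$ is the trace of the incident amplitude, and $A_1=O_T(1)$ is chosen so that the flux condition holds exactly.

The resulting $u$ has compact support in $B_R$, so it is the outgoing solution for its source $f$. The exterior part of $f$ is $O_T(k^{1/2})$ in $L^2$. On each interior piece, $f$ has amplitude $2ik\,\xi\cdot\nabla A+O_T(1)$. Pieces with different directions are asymptotically orthogonal. Hence $\|u\|\to\|A\|$ and $k^{-1}\|f\|\to2\|\xi\cdot\nabla A\|\le C\|A\|/T$. Thus $\liminf Q(k)\ge T/C$, and $T$ is arbitrary.
\end{proof}

\begin{corollary}\label{thresholds}
Let $\nu>0$ and $m\ne1$.
\begin{enumerate}
\item[(i)] Every convex polygon or polyhedron is uniformly stable for $0<m<m_*(D_2)$, where $m_*(D_2)>1$.
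\item[(ii)] A rectangular box is uniformly stable if $m<\sqrt{d/(d-1)}$. If $m>\sqrt{d/(d-1)}$, then $Q(k)\to\infty$.
\item[(iii)] The statement in (ii) holds for a regular $N$-gon, $N$ even, with the threshold $1/\cos(\pi/N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Stability follows from Lemma~\ref{examples} and Theorem~\ref{main}. Above the thresholds, apply Theorem~\ref{converse}. For the box use the direction $(1,\dots,1)$ and a generic starting point. For the polygon use the orbit through the midpoints of consecutive sides.
\end{proof}

\section{Frequency-independent bounds for the integral equations}\label{bie}

\begin{theorem}\label{admit}
For every convex polygon or polyhedron, every $m\ne1$ and every $\nu>0$,
\[
\|\mathcal R\mathbf g\|_k\le C(1+Q(k))\|\mathbf g\|_k\qquad(k\ge k_0).
\]
In particular, $\mathcal R$ is bounded independently of $k$ if $(D_2,m)$ is nontrapping.
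\end{theorem}

\begin{proof}
Since $D_2$ is star-shaped with respect to a ball, the outgoing solution $v$ of the exterior Dirichlet problem with data $g_D$ satisfies
\[
\|\gamma_N^1v\|\le C(\|\nabla_\Gamma g_D\|+k\|g_D\|);
\]
see~\cite{ML,BSW}. Subtracting $v$ from $u^1$ reduces the problem to~\eqref{pde} with $f=0$ and $\|h\|\le C\|\mathbf g\|_k$. Call its solution $u$.

Let $u_f$ be the solution with $h=0$ and a source $f$ supported in $B_R$. Theorem~\ref{trace} gives $k\|u_f\|_{L^2(\Gamma)}\le C(1+Q)\|f\|$. The reciprocity relation $\int auf=\int_\Gamma hu_f$ then yields $k\|u\|_{L^2(B_R)}\le C(1+Q)\|h\|$. A second application of Theorem~\ref{trace}, to a cut-off of $u$, bounds its Cauchy data.
\end{proof}

Let $SL_j,DL_j$ be the layer potentials with wavenumber $k_j$, and let $S_j,K_j,K_j^\top,N_j$ be the associated boundary operators, as in~\cite{BDLT}. The simplest GCSIE is obtained by replacing the two Dirichlet-to-Neumann maps in the formula for $\mathcal R$ by $ik_1$ and $-ik_2$. After a linear change of unknowns, it asks for densities $\alpha,\beta$ such that
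\begin{equation}\label{gcsie}
u^1=(DL_1-ik_1SL_1)\alpha,\qquad u^2=-(DL_2+ik_2SL_2)\beta
\end{equation}
satisfy~\eqref{jumps}. The classical direct equations involve the interior Calder\'on projectors $\cC_j$ on $\mathcal H$. They have the form
\[
\mathcal A_W=W\cC_1+(I-\cC_2)J,\qquad
\cC_j=\tfrac12I+\begin{pmatrix}-K_j&S_j\\-N_j&K_j^\top\end{pmatrix},\qquad J=\diag(1,\nu^{-1}).
\]
The choice $W=-J$ gives the first-kind system of Costabel and Stephan~\cite{CS}. The choice $W=\diag(\nu^{-1},1)$ gives the direct form of the second-kind system of Kress and Roach~\cite{KR}; compare~\cite{DLT}.

\begin{theorem}\label{equations}
Let $m\ne1$, $\nu>0$ and $k\ge k_0$. The constants below are independent of $k$.
\begin{enumerate}
\item[(i)] If $(D_2,m)$ is nontrapping, then~\eqref{gcsie} has a unique solution $\alpha,\beta\in H^1(\Gamma)$ for each $\mathbf g\in\mathcal H$, and $k\|\alpha\|_{L^2}+k\|\beta\|_{L^2}\le C\|\mathbf g\|_k$.
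\item[(ii)] If $(D_2,\max(m,1/m))$ is nontrapping and $W=\diag(w_1,w_2)$ is real with $w_1w_2>0$, then $\mathcal A_W$ is invertible on $\mathcal H$ and $\|\mathcal A_W^{-1}\mathbf g\|_k\le C\|\mathbf g\|_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The potentials in~\eqref{gcsie} are defined on both sides of $\Gamma$. The jump relations say that $(\partial_\n-ik_1)u^1$ and $(\partial_\n+ik_2)u^2$ are continuous across $\Gamma$, and that $\alpha,\beta$ are the jumps of $u^1,u^2$ up to sign. So the densities are obtained by solving the transmission problem and extending each field to the other side by an impedance problem. These impedance problems are uniquely solvable, with traces in $H^1(\Gamma)$, and Green's representation shows that the extended fields have the form~\eqref{gcsie}. By Green's identity, each extension $v$ satisfies $\|\partial_\n v\|^2+k_j^2\|v\|^2\le\|\partial_\n v\mp ik_jv\|^2$ on $\Gamma$. Theorem~\ref{admit} now gives the bound.

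(ii) We use the factorization of~\cite{HMS}. The equation $\mathcal A_W\varphi=\mathbf g$ reads $W\psi_1+\psi_2=\mathbf g$, where
\[
\psi_1=\cC_1\varphi\in\operatorname{ran}\cC_1,\qquad\psi_2=(I-\cC_2)J\varphi\in\ker\cC_2 .
\]
This is a transmission problem with the wavenumbers exchanged and density ratio $w_2/w_1$. Once $\psi_1,\psi_2$ are known, $\varphi$ is determined by the conditions $\varphi-\psi_1\in\ker\cC_1$ and $J\varphi-\psi_2\in\operatorname{ran}\cC_2$. These form the original transmission problem with jump data $J^{-1}\psi_2-\psi_1$. Both problems are nontrapping, by the hypothesis and Lemma~\ref{examples}(i). Theorem~\ref{admit} applies to each of them, because it holds for every density ratio.
\end{proof}

For example, on a cube both classical systems have uniformly bounded inverses whenever $2/3<m^2<3/2$ and $m\ne1$. In this range they have neither physical nor spurious quasi-resonances.

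\section{Conclusions}

Acoustic transmission by a convex polygon or polyhedron is as stable as propagation in free space when no ray is trapped by total internal reflection. This covers all such scatterers that are faster than the surrounding medium, with no restriction on the density, and a range of slower ones. It determines the threshold exactly for boxes and for even regular polygons. In the same range the admittance operator is bounded independently of the frequency.

Our constants come from compactness arguments and are not explicit. We have not treated $m=1$ or the threshold values themselves. Theorem~\ref{equations} bounds inverses, not the norms of the integral operators, and it does not cover the regularizers with complex wavenumbers of~\cite{BDLT}. It also remains open whether rule (R2) can be weakened far enough to make the ray condition necessary for every convex polyhedron.

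\end{document}
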